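\documentclass[prl,twocolumn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Hanbury Brown and Twiss threshold\\ for Wigner negativity of single phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanbury Brown and Twiss interferometry has shown that optically heralded phonons are nonclassical. We determine when the same measurement proves the stronger property of a negative Wigner function. For every mean phonon number $n\le2.266$, we derive the lowest $g^{(2)}(0)$ of any Wigner-positive state in closed form. It rises from $1/2$ at $n=1$ to $0.751$, whereas the existing test based on the single-phonon probability always requires $g^{(2)}(0)<1/2$. For large $n$, we prove that the smallest number variance of a Wigner-positive state is of order $n^{2/3}$. The resulting criteria assume no model of the state, and they apply to uncorrected counts in the presence of loss, absorption heating and background.
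\end{abstract}

\maketitle

Two detectors behind a beamsplitter are enough to show that a bosonic field has no classical description. In this arrangement, due to Hanbury Brown and Twiss (HBT)~\cite{HBT}, any mixture of coherent states gives a normalized coincidence rate $g^{(2)}(0)\ge1$. Violations of this bound were among the founding observations of quantum optics~\cite{Kimble,Short}. They establish a rather weak form of nonclassicality, however. A displaced squeezed state can have arbitrarily small $g^{(2)}(0)$~\cite{Lemonde}, although its Wigner function is an ordinary probability density. Wigner negativity is more demanding. It excludes all mixtures of Gaussian states, and without it Gaussian circuits can be simulated efficiently on a classical computer~\cite{Mari}.

Negative Wigner functions of solid-state mechanical modes have been reconstructed with superconducting qubits~\cite{Satzinger,Chu}. Under optical control, where detection efficiencies are around one percent, the main tool has been phonon counting~\cite{Galland,Cohen,Riedinger}. Hong \emph{et al.}~\cite{Hong} heralded single phonons in a silicon optomechanical crystal and verified their nonclassicality with $g^{(2)}(0)=0.65^{+0.11}_{-0.08}$. They also excluded displaced squeezed states at the measured temperature. Chen \emph{et al.}~\cite{Chen} have since reached $0.35^{+0.10}_{-0.08}$.

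More can be inferred if the mean occupation $n$ is known. The lowest $g^{(2)}(0)$ of Gaussian mixtures at given $n$ was found by R\'acz \emph{et al.}~\cite{Racz} (see also~\cite{Hotter}), but a state below that boundary may still be Wigner positive. Sekatski \emph{et al.}~\cite{Sekatski} certify negativity from HBT data by showing that the single-quantum probability exceeds $1/2$. At low efficiency their condition becomes $g^{(2)}(0)<(n-\frac12)/n^2$, which is at most $1/2$. The witnesses of Chabaud \emph{et al.}~\cite{Chabaud} are more general, but they are formulated for Fock-state fidelities. For bright states, L\"orch \emph{et al.}~\cite{Loerch} found negativity numerically when the number variance is below about $0.6\,n^{0.7}$. That rule, and its experimental use~\cite{Ma}, assume a Gaussian-shaped number distribution. Here we find the exact boundary of all Wigner-positive states throughout the range of single-phonon experiments, and its scaling at large $n$. To our knowledge, neither was known.

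We consider one mode $\hat b$ with number operator $\hat N=\hat b^\dagger\hat b$ and finite $\langle\hat N^2\rangle$, and write
\begin{equation}
n=\langle\hat N\rangle,\qquad G=\langle\hat N(\hat N-1)\rangle=n^2g^{(2)}(0).
\end{equation}
The number variance is $V=G+n-n^2$. Let $g_W(n)$ be the infimum of $g^{(2)}(0)$ over all states of mean $n$ whose Wigner function is nowhere negative. Some knowledge of $n$ is indispensable, because 50\% loss removes all negativity and leaves every normalized correlation function unchanged. Optomechanical experiments already have this knowledge, since they calibrate their count rates by sideband asymmetry~\cite{Hong}.

Our main result is that $G_W(n)=n^2g_W(n)$ is given exactly by
\begin{widetext}
\begin{equation}
G_W(n)=
\begin{cases}
0, & 0<n\le\frac12,\\[2pt]
n-\frac12, & \frac12\le n\le1,\\[2pt]
\frac14\left(2n+1-\sqrt{1+4n-4n^2}\right), & 1\le n\le1.181,\\[2pt]
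2.2921\,n-1.9617, & 1.181\le n\le1.646,\\[2pt]
\frac14\left(6n-1-\sqrt{16n-8n^2-2}\right), & 1.646\le n\le1.818,\\[2pt]
3.5321\,n-4.1454, & 1.818\le n\le2.266.
\end{cases}
\label{eq:main}
\end{equation}
\end{widetext}
The decimals are rounded values of algebraic numbers defined in the Supplementary Materials, which contain all proofs. Any state with $g^{(2)}(0)<g_W(n)$ is Wigner negative. Conversely, in this range of $n$, every value $g^{(2)}(0)\ge g_W(n)$ is produced by some Wigner-positive state. No criterion based on these two quantities can therefore do better. The function $g_W$ is nondecreasing, so a lower bound on $n$ suffices, and $g^{(2)}(0)<0.751$ proves negativity for all $n\ge2.266$.

\begin{table}[b]
\caption{\textbf{Thresholds on $g^{(2)}(0)$.} A value below either of the first two rows proves Wigner negativity. A value below the last row excludes only Gaussian mixtures.}
\label{tab}
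\begin{ruledtabular}
\begin{tabular}{lcccc}
Mean occupation $n$ & 1 & 1.25 & 1.4 & 1.9\\
\hline
Single-phonon test~\cite{Sekatski} & 0.500 & 0.480 & 0.459 & 0.388\\
$g_W(n)$, this work & 0.500 & 0.578 & 0.636 & 0.711\\
Gaussian mixtures~\cite{Racz} & 0.699 & 0.736 & 0.753 & 0.797\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~\eqref{eq:main} shows that the known test is optimal for $n\le1$, and it improves on that test for $n>1$ (Table~\ref{tab}). The latter regime is the natural one for heralded phonons, which are added to a residual thermal population. The gain comes from probing the Wigner function on a circle around the origin. For instance, its average over the circle $|\alpha|^2=0.208$ obeys
\begin{equation}
\overline W\le0.214\,(G-2.2921\,n+1.9617)
\label{eq:ring}
\end{equation}
for every state. Only fourth-order moments of the quadratures enter. Tests that compare moments with those of a classical distribution need eighth order for phase-invariant states~\cite{Bednorz}. Ours needs less because it also uses the positivity of the phonon-number probabilities.

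Our second result covers all occupations. Every Wigner-positive state satisfies
\begin{equation}
V\ge\max\left\{0.26\,n^{2/3}-0.56,\;\;0.40\,n^{2/3}-5\right\}.
\label{eq:large}
\end{equation}
Displaced squeezed states reach $V\le0.945\,n^{2/3}$ for $n\ge1/4$, so the exponent $2/3$ is exact. At large $n$, no Wigner-positive state can undercut the best Gaussian variance by more than a factor of 2.4. Equations~\eqref{eq:main} and~\eqref{eq:large} also show that two detectors can certify the negativity of every Fock state $|k\rangle$ with $k\ge1$, with a tolerated variance that grows with $k$.

In practice, the read pulse heats the resonator while it measures it, and the detectors register stray light and dark counts. Our third result is that none of these effects can produce a false certificate. Let $P_1$, $P_2$ and $P_{12}$ be the raw heralded single and coincidence probabilities. Let $\eta_i$ be the probability, or an upper bound on it, that a phonon present at the start of the read pulse is counted by detector $i$. If the state at that moment is Wigner positive, then
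\begin{equation}
\frac{P_{12}}{P_1P_2}\ge g_W(n_{obs}),\qquad n_{obs}=\sqrt{\frac{P_1P_2}{\eta_1\eta_2}}.
\label{eq:raw}
\end{equation}
This assumes unsaturated detectors, a linear state swap with one mechanical mode, and classical noise that is independent of that mode. The read-out master equation of Ref.~\cite{Hong} has this form for any time dependence of the heating.

To see what the new threshold demands of a device, consider weak heralding from a thermal state of occupation $n_{init}$. The single-phonon test succeeds only for $n_{init}<1/6$, whereas Eq.~\eqref{eq:main} succeeds for all $n_{init}<0.288$. The value $n_{init}=0.20$ reported in Ref.~\cite{Hong} lies between the two. It gives $n=1.4$ and $g^{(2)}(0)=0.531$, compared with $g_W=0.636$, and Eq.~\eqref{eq:ring} then certifies $\overline W\le-0.044$. The violation survives $0.06$ phonons of added heating. Heralding on two phonons at the same temperature gives $n=2.6$ and $g^{(2)}(0)=0.722$, which also passes. The thermal model serves only to predict these values, and the test itself does not rely on it.

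We do not claim that published data already establish negativity. Hong \emph{et al.} quote $g^{(2)}(0)=0.647^{+0.105}_{-0.079}$, which includes substantial read-pulse heating, and $1.25<n<1.90$. The central value lies below $g_W$ if $n>1.45$, but by at most 0.6 standard deviations. Because our boundary is exact, no other analysis of these two quantities alone could give a significant result. The value of Chen \emph{et al.} would lie 1.5 standard deviations below $g_W$ at $n=1$ and 2.3 below it at $n=1.25$. We have not determined their heralded occupation.

In summary, the measurement that verified the nonclassicality of heralded phonons can also verify their Wigner negativity, without a local oscillator or state reconstruction. We have given the necessary and sufficient condition for $n\le2.266$ and a condition of optimal order at large $n$. The exact boundary above $2.266$ remains open, as does the asymptotic prefactor, which we confine between $0.40$ and $0.945$. The bounds hold for any single bosonic mode, so they apply equally to photon sources and to number-squeezed phonon lasers.

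\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Materials}

\subsection*{Admissible phonon statistics}

Let $p_k=\langle k|\rho|k\rangle$ and $y=2|\alpha|^2$. The phase average of the Wigner function is $\overline W=(2/\pi)e^{-y}R(y)$, where
\begin{equation}
R(y)=\sum_kp_k\ell_k(y),\qquad \ell_k(y)=(-1)^kL_k(2y),
\end{equation}
and $L_k$ are the Laguerre polynomials. We call $p$ \emph{admissible} if $R\ge0$ on $[0,\infty)$. Every Wigner-positive state has an admissible $p$, and every admissible $p$ defines a Wigner-positive diagonal state. Hence $g_W$ is an infimum over admissible distributions.

We use four standard properties of the Laguerre polynomials~\cite{DLMF}, for $y\ge0$ and $\mathrm{Re}\,s>-1$:
\begin{gather}
|\ell_k(y)|\le e^y,\label{S:bound}\\
\ell_k(y)=\sum_{j=0}^k\binom kj(-2)^jL_j(y),\label{S:newton}\\
\tfrac12\left[\ell_k(y)+\ell_{k+1}(y)\right]=\int_0^y\ell_k(y')\,dy',\label{S:coin}\\
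\int_0^\infty e^{-(1+s)y}\ell_k(y)\,dy=\frac{(1-s)^k}{(1+s)^{k+1}}.\label{S:laplace}
\end{gather}

Mixing preserves admissibility, and so do three other operations.

(i) \emph{Loss.} Transmission $\eta$ rescales the Wigner function and convolves it with a Gaussian. It maps $(n,G)$ to $(\eta n,\eta^2G)$, which shows that $g_W$ is nondecreasing.

(ii) \emph{Adding one count with probability $1/2$.} By Eq.~\eqref{S:coin}, this replaces $R$ by $\int_0^yR$. Applied $m$ times to the vacuum, it gives the binomial distribution $B_m(k)=2^{-m}\binom mk$, which has
\begin{equation}
R=\frac{y^m}{m!},\qquad n=\frac m2,\qquad G=\frac{m(m-1)}4.
\label{S:binom}
\end{equation}

(iii) \emph{Adding independent Poisson counts of mean $x$.} This amounts to repeating (ii) a Poisson-distributed number of times with mean $2x$.

\subsection*{Witness inequality}

Minimizing $G$ at fixed $n$ is an infinite linear program. We bound it through its dual, as was done for Fock-state fidelities in Ref.~\cite{Chabaud}. Our choice of evaluation points is modeled on the Gauss--Radau construction of Levenshtein's bounds for codes~\cite{Levenshtein}.

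Let $a_1=0.415775$ be the smallest zero of $L_3(a)=1-3a+\frac32a^2-\frac16a^3$. Let $a_2=0.935822$ be the smallest zero of $a^3-12a^2+36a-24$. Neither cubic has another zero in $[0,1]$. For $0\le a\le a_2$, define
\begin{gather}
v=\max\{0,-L_3(a)\},\qquad c_j=L_j(a)+v,\\
Q(k)=c_0-2c_1k+2c_2k(k-1).
\end{gather}
We claim that $c_2>0$ and that, for every integer $k\ge0$,
\begin{equation}
\Delta_k\equiv Q(k)-\ell_k(a)-v\,\ell_k(0)\ge0.
\label{S:slack}
\end{equation}

Since $L_j(0)=1$, Eq.~\eqref{S:newton} gives
\begin{equation}
\Delta_k=-\sum_{j=3}^k\binom kj(-2)^jc_j.
\end{equation}
In particular, $\Delta_0=\Delta_1=\Delta_2=0$ and $\Delta_3=8c_3\ge0$. By Eq.~\eqref{S:bound}, $\Delta_k\ge0$ also holds whenever $Q(k)\ge e^a+v$.

First let $0\le a\le a_1<0.42$. Then $v=0$ and $c_2=1-2a+a^2/2>0$. Moreover,
\begin{equation}
Q(4)=17-40a+12a^2>2>e^a.
\end{equation}
Because $Q$ is convex and $Q(0)=1<Q(4)$, we have $Q(k)\ge Q(4)$ for all $k\ge4$. This proves the claim in this range.

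Now let $a_1\le a\le a_2<1$. Then $v=-L_3(a)$, so $c_3=0$ and
\begin{align}
c_1&=2a-\tfrac32a^2+\tfrac16a^3,\nonumber\\
c_2&=a-a^2+\tfrac16a^3>0,\nonumber\\
c_4&=\tfrac a{24}\left(a^3-12a^2+36a-24\right)\le0,\\
c_5&=-2a+\tfrac72a^2-\tfrac32a^3+\tfrac5{24}a^4-\tfrac1{120}a^5.\nonumber
\end{align}
Thus $\Delta_4=-16c_4\ge0$, and
\begin{align}
\Delta_5&=32c_5-80c_4\nonumber\\
&=a\left[16-8a-8a^2+a^3\left(\tfrac{10}3-\tfrac4{15}a\right)\right]>0.
\end{align}
Finally, $Q(0)=1+v$ and
\begin{equation}
Q(6)-Q(0)=a(36-42a+8a^2)\ge2a\ge e^a-1.
\end{equation}
Convexity gives $Q(k)\ge Q(6)\ge e^a+v$ for $k\ge6$, which completes the proof of Eq.~\eqref{S:slack}.

Averaging over $p_k$ yields, for any state,
\begin{equation}
c_0-2c_1n+2c_2G=R(a)+vR(0)+\sum_kp_k\Delta_k.
\label{S:identity}
\end{equation}
Every admissible distribution, whatever its mean, therefore satisfies
\begin{equation}
G\ge\frac{c_1}{c_2}\,n-\frac{c_0}{2c_2}\qquad(0\le a\le a_2).
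\label{S:witness}
\end{equation}
For $a=0$, this reads $G\ge n-\frac12$. The other two straight pieces of Eq.~\eqref{eq:main} are defined by $a=a_1$ and $a=a_2$, where
\begin{equation}
(c_0,c_1,c_2)=
\begin{cases}
(1,\;0.584225,\;0.254885),\\
(1.630415,\;0.694593,\;0.196652),
\end{cases}
\end{equation}
respectively. Setting $a=a_1$ in Eq.~\eqref{S:identity}, dropping the sum and multiplying by $(2/\pi)e^{-a_1}$ gives Eq.~\eqref{eq:ring}.

\subsection*{Extremal states}

Equality holds in Eq.~\eqref{S:witness} if $R(a)=vR(0)=0$ and $p$ is supported where $\Delta_k=0$. The latter set contains $k=0,1,2$ for every $a$. It also contains $k=3$ if $a\ge a_1$, and $k=4$ if $a=a_2$.

Binomial states and states whose Wigner function touches zero on a circle are familiar from the study of the Wigner-positive set~\cite{VHC,Extreme}. We need the distributions $S_{j,a}$ with $R\propto y^j(y-a)^2$. By Eq.~\eqref{S:binom},
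\begin{equation}
Z_jS_{j,a}=(j+2)!\,B_{j+2}-2a(j+1)!\,B_{j+1}+a^2j!\,B_j,
\end{equation}
with $Z_0=2-2a+a^2$, $Z_1=6-4a+a^2$ and $Z_2=24-12a+2a^2$. Listing the entries from $k=0$ upward,
\begin{align}
Z_0S_{0,a}=\bigl(&\tfrac12-a+a^2,\;1-a,\;\tfrac12\bigr),\nonumber\\
Z_1S_{1,a}=\bigl(&\tfrac34-a+\tfrac{a^2}2,\;\tfrac94-2a+\tfrac{a^2}2,\;\tfrac94-a,\;\tfrac34\bigr),\nonumber\\
Z_2S_{2,a}=\bigl(&\tfrac32-\tfrac{3a}2+\tfrac{a^2}2,\;6-\tfrac{9a}2+a^2,\nonumber\\
&9-\tfrac{9a}2+\tfrac{a^2}2,\;6-\tfrac{3a}2,\;\tfrac32\bigr).
\end{align}
All entries are nonnegative for $0\le a\le1$, so these distributions are admissible. Their moments $(n,G)$ are
\begin{align}
S_{0,a}:&\quad\left(2-a,\;1\right)/Z_0,\nonumber\\
S_{1,a}:&\quad\left(9-4a+\tfrac{a^2}2,\;9-2a\right)/Z_1,\label{S:moments}\\
S_{2,a}:&\quad\left(48-18a+2a^2,\;72-18a+a^2\right)/Z_2.\nonumber
\end{align}

Each of the following five families meets the equality conditions.
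\begin{enumerate}
\item Mixtures of $B_1$ and $B_2=S_{0,0}$, with $a=0$.
\item $S_{0,a}$, with $0\le a\le a_1$.
\item Mixtures of $S_{0,a_1}$ and $S_{1,a_1}$, with $a=a_1$.
\item $S_{1,a}$, with $a_1\le a\le a_2$.
\item Mixtures of $S_{1,a_2}$ and $S_{2,a_2}$, with $a=a_2$.
\end{enumerate}
Every member therefore minimizes $G$ at its own mean. The families join into a continuous path. By Eq.~\eqref{S:moments}, their end points have $n=\frac12$, $1$, $1.18110$, $1.64606$, $1.81792$ and $2.26604$, so each family covers the corresponding interval in Eq.~\eqref{eq:main}.

Families 1, 3 and 5 give the straight pieces. For families 2 and 4, substitution of Eq.~\eqref{S:moments} gives, respectively,
\begin{align}
2n+1-4G&=\frac{2-4a+a^2}{Z_0}=\sqrt{1+4n-4n^2},\nonumber\\
6n-1-4G&=\frac{12-12a+2a^2}{Z_1}=\sqrt{16n-8n^2-2}.
\end{align}
For $n\le\frac12$, mixtures of $B_0$ and $B_1$ have $G=0$. This proves Eq.~\eqref{eq:main}.

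Every larger $G$ is attained as well. A mixture of the vacuum and a bright coherent state can have mean $n$ and arbitrarily large $G$, and it can be mixed with the minimizer in any proportion.

\subsection*{Large occupations}

We compare the distribution of $\hat N$ with that of the phase-space variable $y$. They have nearly the same width, but their characteristic functions differ by a cubic phase. Two narrow probability distributions cannot be related in this way.

Let $p$ be admissible. By Eq.~\eqref{S:bound}, we may average Eq.~\eqref{S:laplace} over $p_k$ under the integral when $\mathrm{Re}\,s>0$. Let $s\downarrow0$ in the result and in its first two derivatives. Monotone convergence shows that $e^{-y}R(y)$ is a probability density with mean $\mu=2n+1$ and variance $4V+1$. The variables $X=2(N-n)$ and $Y=y-\mu$ thus have zero mean, with $\langle X^2\rangle=4V$ and $\langle Y^2\rangle=4V+1$. Letting $s\to-it$ gives
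\begin{equation}
\langle e^{itY}\rangle=\cos\theta\;e^{-i\mu(t-\theta)}\langle e^{i\theta X}\rangle,\quad\theta=\arctan t.
\label{S:char}
\end{equation}

We also need two inequalities, valid for all real $u$:
\begin{align}
u^2&\ge\frac{\pi^2}4-\pi\cos u,\label{S:trig1}\\
u^2&\ge\frac{5\pi^2}{16}+\sum_{j=1}^3\beta_j\cos ju,\label{S:trig3}
\end{align}
where $\beta_1=-\sqrt2\pi(3\pi+4)/16$, $\beta_2=\pi/4$ and $\beta_3=-\sqrt2\pi(4-\pi)/16$. They follow from a standard interpolation argument (see, e.g., Ref.~\cite{CohnKumar}). With $z=\cos u$,
\begin{equation}
u^2\ge\arccos^2z=2\sum_{j\ge1}\frac{[2(1-z)]^j}{j^2\binom{2j}j},
\end{equation}
and the series shows that all even derivatives of $\arccos^2z$ are positive on $(-1,1)$. The right side of Eq.~\eqref{S:trig1} is linear in $z$ and matches $u^2$ in value and slope at $u=\pi/2$. The right side of Eq.~\eqref{S:trig3} is cubic in $z$ and does so at $u=\pi/4$ and $3\pi/4$. In each case, the Hermite interpolation remainder is an even derivative times a square, and is therefore nonnegative.

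For the first bound in Eq.~\eqref{eq:large}, choose $t>0$ such that $\mu(t-\theta)=\pi/2$. Put $U=\theta X+\pi/4$ and $U'=tY-\pi/4$. Equation~\eqref{S:char} gives $\langle\cos U'\rangle=-\cos\theta\,\langle\cos U\rangle$, so at least one of these two averages is nonpositive. By Eq.~\eqref{S:trig1}, the corresponding variable has mean square at least $\pi^2/4$. Both mean squares are at most $t^2(4V+1)+\pi^2/16$, and hence
\begin{equation}
4V+1\ge\frac{3\pi^2}{16}\cot^2\theta\ge\frac{3\pi^2}{16}\left(\frac1{\theta^2}-\frac23\right).
\end{equation}
Since $\theta^3/3\le\tan\theta-\theta\le\pi/(4n)$, we obtain
\begin{equation}
V\ge\frac{3\pi^2}{64}\left(\frac{4n}{3\pi}\right)^{2/3}-\frac{\pi^2+8}{32}\ge0.26\,n^{2/3}-0.56.
\end{equation}

For the second bound, choose $t=(\pi/2\mu)^{1/3}$. We show that
\begin{equation}
V\ge\frac{5\pi^2}{144\,t^2}-5.
\label{S:second}
\end{equation}
We may assume $V\le5\pi^2/(144t^2)$, which implies $t\langle|X|\rangle\le1.171$. Put $U=tX+5\pi/12$ and $U'=tY-5\pi/12$, and apply Eq.~\eqref{S:char} at the frequencies $w=jt$ for $j=1,2,3$. With $\theta=\arctan w$, we have
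\begin{gather}
1-\cos\theta\le\frac{w^2}2,\qquad 0\le w-\theta\le\frac{w^3}3,\nonumber\\
\left|w-\theta-\frac{w^3}3\right|\le\frac{w^5}5.
\end{gather}
Because $\mu w^3/3=\pi j^3/6$, it follows that
\begin{gather}
\left|\langle e^{ijU'}\rangle-e^{-i\pi(j^3+5j)/6}\langle e^{ijU}\rangle\right|\le\epsilon_jt^2,\\
\epsilon_j=\frac{j^2}2+\frac{\pi j^5}{10}+0.391\,j^3.\nonumber
\end{gather}
The numbers $(j^3+5j)/6=1,3,7$ are all odd, so
\begin{equation}
\left|\langle\cos jU\rangle+\langle\cos jU'\rangle\right|\le\epsilon_jt^2.
\end{equation}
The $\epsilon_j$ are below $1.21$, $15.2$ and $91.4$, and the $|\beta_j|$ are below $3.73$, $0.786$ and $0.239$. Thus $\sum_j|\beta_j|\epsilon_j<39$. Adding the averages of Eq.~\eqref{S:trig3} for $U$ and $U'$ gives
\begin{equation}
t^2(8V+1)+\frac{25\pi^2}{72}\ge\frac{5\pi^2}8-39\,t^2,
\end{equation}
which is Eq.~\eqref{S:second}. Finally, $t^{-2}\ge(4n/\pi)^{2/3}$ and $(5\pi^2/144)(4/\pi)^{2/3}>0.402$. This completes the proof of Eq.~\eqref{eq:large}.

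The upper bound of the same order is the known Gaussian one~\cite{Racz}. An amplitude-squeezed coherent state with squeezing parameter $r$ has
\begin{equation}
V=(n-\sinh^2r)e^{-2r}+\tfrac12\sinh^22r\le ne^{-2r}+\tfrac18e^{4r}.
\end{equation}
For $n\ge1/4$, the choice $e^{2r}=(4n)^{1/3}$ satisfies $\sinh^2r\le n$ and gives $V\le\frac38(4n)^{2/3}<0.945\,n^{2/3}$.

\subsection*{Heating and background counts}

Under a state swap with linear damping, each output mode is a linear combination of $\hat b$, taken at the start of the read pulse, and the annihilation operators of the optical and mechanical baths. We can choose the temporal modes of the detection window so that only one of them contains $\hat b$. The baths are assumed to be independent of $\hat b$ and in a mixture of coherent states. This includes thermal noise with any time dependence, as well as leaked pump light.

In normally ordered averages, the bath operators can then be replaced by random numbers. For unsaturated detectors without dark counts,
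\begin{equation}
P_i=\eta_i\,\mathbb E\langle\hat I\rangle,\qquad P_{12}=\eta_1\eta_2\,\mathbb E\langle:\!\hat I^2\!:\rangle,
\end{equation}
where $\hat I=(\hat b+\xi)^\dagger(\hat b+\xi)+x$. Here $\xi$ is the noise amplitude in the signal mode, $x\ge0$ is the noise intensity in all other modes, and $\mathbb E$ averages over their joint distribution.

For fixed $\xi$ and $x$, the quantities $\langle\hat I\rangle$ and $\langle:\!\hat I^2\!:\rangle$ are the first two factorial moments of the displaced state with Poisson counts of mean $x$ added. Displacement preserves Wigner positivity. By property (iii) and mixing, $n'=\mathbb E\langle\hat I\rangle$ and $G'=\mathbb E\langle:\!\hat I^2\!:\rangle$ are therefore the moments of an admissible distribution.

Now add independent dark counts with probabilities $\eta_id_i$. Then $n_{obs}^2=(n'+d_1)(n'+d_2)$ and
\begin{equation}
\frac{P_{12}}{\eta_1\eta_2}=G'+n'(d_1+d_2)+d_1d_2=G'-n'^2+n_{obs}^2.
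\end{equation}
The same two moments result from adding Poisson counts of mean $n_{obs}-n'\ge0$, so they again belong to an admissible distribution. This proves Eq.~\eqref{eq:raw}. Overestimating $\eta_i$ lowers $n_{obs}$, which preserves the inequality because $g_W$ is nondecreasing.

\subsection*{Heralded states}

In the weak-pump limit, $h$ heralding clicks turn a thermal state $\rho_{th}$ of occupation $\nu=n_{init}$ into a state proportional to $\hat b^{\dagger h}\rho_{th}\hat b^h$. The variable $N-h$ is then negative binomial, so
\begin{equation}
n=h+(h+1)\nu,\qquad V=(h+1)\nu(1+\nu).
\end{equation}
For $h=1$, this gives $G=6\nu^2+4\nu$. The single-phonon test uses $p_1\ge n-G>\frac12$, which holds only for $\nu<1/6$. Equation~\eqref{S:witness} with $a=a_1$ is violated when $6\nu^2-0.5842\,\nu-0.3304<0$, which includes all $0\le\nu<0.288$.

Adding $\varepsilon$ thermal phonons maps $(n,G)$ to $(n+\varepsilon,\,G+4n\varepsilon+2\varepsilon^2)$. At $\nu=0.20$, the violation persists while $2\varepsilon^2+3.308\,\varepsilon<0.207$, which includes $\varepsilon\le0.06$. For $h=2$ and $\nu=0.20$, we have $n=2.6$ and $V=0.72$, so $g^{(2)}(0)=0.722<0.751\le g_W(2.6)$.

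\end{document}
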